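\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,fullpage}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\halmos}{\rule{1ex}{1.4ex}}
\newcommand{\pf}{{\it Proof.}\hspace{2ex}}
\newcommand{\epfv}{\hspace*{\fill}\mbox{$\halmos$}\vspace{1em}}
\newcommand{\res}{\mbox{\rm Res}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{{\bf Associative algebras and optimal criteria for the irreducibility
and complete reducibility of modules for vertex algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
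\maketitle

\begin{abstract}
For a grading-restricted vertex algebra $V$ and $N\in\N\cup\{\infty\}$, Huang
constructed an associative algebra $A^{N}(V)$ and, from each lower-bounded
generalized $V$-module $W$, an $A^{N}(V)$-module $Gr^{N}(W)$. We determine, for
every $V$ and every $N$, when $Gr^{N}(W)$ decides the irreducibility or the
complete reducibility of $W$. No M\"{o}bius structure, finite length or bound on
lowest weights is assumed. Huang's criterion for complete reducibility turns out
to be false, even for $N=\infty$. It holds for $N=\infty$ if and only if $V$ has
no non-split extension of irreducible modules in which the submodule has the
larger lowest weight. We prove that it becomes true, and find the optimal $N$,
when $Gr^{N}(W)$ is replaced by the truncated Rees module of the same filtration.
For a $C_{2}$-cofinite vertex operator algebra of CFT type, the optimal $N$ for
both properties is the largest difference of lowest weights in a non-split
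extension of two irreducible modules. We also give a criterion at level $0$
which holds for all $V$ and all $W$.
\end{abstract}

\section{Introduction}

A highest weight module for a Lie algebra is reducible exactly when it has a
singular vector below the top, and in practice one has to know how deep to look
for it. The same problem arises for a vertex algebra $V$. The Zhu algebra
\cite{Z} acts on the lowest weight space of a module, and the algebras of Dong,
Li and Mason \cite{DLM3} act on the next weight spaces. How many levels are
needed to decide whether the module is irreducible or completely reducible?

Huang \cite{H2} approached this problem with algebras $A^{N}(V)$,
$N\in\N\cup\{\infty\}$, of matrices with entries in $V$. A lower-bounded
generalized $V$-module $W$ has a canonical filtration $\{\Omega_{n}(W)\}$, and
$A^{N}(V)$ acts on
$Gr^{N}(W)=\coprod_{n\le N}\Omega_{n}(W)/\Omega_{n-1}(W)$.
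Let us say that $Gr^{N}$ {\it detects} a property on a class of modules if a
module $W$ in the class has the property exactly when $Gr^{N}(W)$ has it.
Theorem 3.4 in \cite{H2} states that $Gr=Gr^{\infty}$ detects irreducibility and
complete reducibility on all modules. Theorem 5.13 there states the same for
$Gr^{N}$ on modules of finite length, provided that $V$ is M\"{o}bius and that
the real parts of the lowest weights of all irreducible modules differ by at
most $N$.

Here we find necessary and sufficient conditions for these statements. We also
use the truncated Rees module $R^{N}(W)=\coprod_{n\le N}\Omega_{n}(W)$, on which
the same matrices act by the same formulas. Consider a non-split extension of
two irreducible modules whose lowest weights differ by a positive integer, its
{\it gap}. We call it {\it ascending} if the submodule has the larger lowest
weight, and {\it descending} otherwise. Let $\CC$ be a class of modules closed
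under subquotients, and let $e^{+}$ and $e^{-}$ be the suprema of the gaps of the
ascending and of the descending extensions in $\CC$. If the modules in $\CC$ are
sums of modules of finite length, our main theorem says that on $\CC$:
\begin{enumerate}
\item $Gr^{N}$ detects irreducibility if and only if $N\ge e^{-}$.
\item $Gr^{N}$ detects complete reducibility if and only if $e^{+}=0$ and
$N\ge e^{-}$.
\item $R^{N}$ detects complete reducibility if and only if
$N\ge\max(e^{+},e^{-})$.
\end{enumerate}
For an arbitrary class, these equivalences hold with $e^{-}$ replaced by numbers
$\nu_{1}$ (in the first) and $\nu$ (in the other two), defined by extensions whose
quotient need not be irreducible (Theorem \ref{main}). All these numbers are at
most the bound in \cite{H2}. So the irreducibility criterion of \cite{H2} holds
without finite length and without a M\"{o}bius structure. For grading-restricted
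modules of any length we prove that $\nu_{1}=\nu$ is either $e^{-}$ or $\infty$.
Thus whenever some finite level detects irreducibility, the least such level is
$e^{-}$.

The second statement shows that the assertions on complete reducibility in
Theorems 3.4 and 5.13 and Corollary 5.14 of \cite{H2} are not correct. They fail
for the triplet algebras, and $Gr(W)$ is completely reducible for every Virasoro
Verma module $W$. The reason is that $Gr(W)$ is also the associated graded space
of a filtration of $W$ by submodules, and this filtration splits every ascending
extension. The third statement is one correction. We give two others. For a
vertex operator algebra and a grading-restricted $W$, it is enough to test
$Gr^{N}(W)$ together with $Gr^{N}(W')$, where $W'$ is the contragredient (Theorem
\ref{dual}). For arbitrary $V$ and $W$, the module $W$ is completely reducible if
and only if $\Omega_{0}(W)$ is completely reducible and is a complement to the
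span of the images of the operators of positive weight (Theorem \ref{level-0}).

For any $m\ge 1$ and $r\ge 0$ we give a $C_{2}$-cofinite vertex operator algebra
of CFT type for which the optimal level is $m$ and the bound in \cite{H2} is
$m+r$. For $N<m$ its algebra $A^{N}(V)$ is semisimple, so that no other
construction of $A^{N}(V)$-modules could do better. Another example has
$e^{\pm}=0$ and $\nu=\infty$. It is not strongly finitely generated, and we do not
know whether $e^{-}<\nu$ can occur for a strongly finitely generated vertex
operator algebra of CFT type.

We now describe related work. Criteria for the complete reducibility of all
modules at once are given in \cite{DLM3}, \cite{DGK}, \cite{M} and \cite{GiK}.
Gao and Liu \cite{GL} relate the splitting of the filtration $\{\Omega_{n}(W)\}$
to Morita-type equivalences for Zhu algebras and their thick versions. Barron,
Vander Werf and Yang \cite{BVY} study the limitations of the functors
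$\Omega_{n}/\Omega_{n-1}$. Addabbo \cite{Ad} treats the conjecture in \cite{H2} on
the defining ideal of $A^{\infty}(V)$, which plays no role here. Matrices acting
on the weight spaces of a module, rather than on $Gr(W)$, occur in \cite{DJ} and
\cite{H3}. Arguments with singular vectors, and the reduction of complete
reducibility to extensions of irreducible modules, are standard in highest weight
theory; see for instance \cite{GoK}. Our examples use square-zero extensions of
lattice algebras as in \cite{HS} and \cite{Y}, and subalgebras attached to
submonoids of a lattice as in \cite{L}.

In Section 2 we describe $Gr^{N}(W)$ and $R^{N}(W)$ in terms of submodules of $W$.
In Section 3 we find what the complete reducibility of $Gr(W)$ means and prove
the criterion at level $0$. Section 4 contains the main theorem. In Section 5 we
specialize to vertex operator algebras and give the examples.

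\section{The modules $Gr^{N}(W)$ and $R^{N}(W)$}

Let $V$ be a grading-restricted vertex algebra and let $N\in\N\cup\{\infty\}$. By
a {\it module} we mean a lower-bounded generalized $V$-module as in \cite{H2}.
Such a module $W=\coprod_{h\in\C}W_{[h]}$ carries a vertex operator map $Y_{W}$
and operators $L(0)$ and $L(-1)$ subject to the usual axioms. The space $W_{[h]}$
is a generalized eigenspace of $L(0)$, and the real parts of the weights are
bounded below. We call $W$ {\it grading restricted} if each $W_{[h]}$ is finite
dimensional. Submodules are invariant under $L(0)$ and $L(-1)$, and $\gen{Y}$
denotes the submodule generated by $Y$. When $V$ is a vertex operator algebra,
$L(0)$ and $L(-1)$ come from the conformal vector.

For $v\in V$ and $d\in\Z$, put
$$o_{d}(v)=\res_{x}x^{-d-1}Y_{W}(x^{L(0)}v,x).$$
This mode maps $W_{[h]}$ to $W_{[h+d]}$. The {\it operators of weight $d$} are the
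linear combinations of the $o_{d}(v)$, of $L(0)$ if $d=0$, and of $L(-1)$ if
$d=1$. The commutator of operators of weights $a$ and $b$ is an operator of weight
$a+b$. Reordering products therefore gives the following fact:
\begin{equation}\label{pbw}
\parbox{0.85\textwidth}{$\gen{Y}$ is spanned by the vectors obtained from $Y$ by
applying first operators of negative weight, then operators of weight $0$, and
then operators of positive weight.}
\end{equation}

Let
$$\Omega_{n}(W)=\{w\in W\mid o_{d}(v)w=0\mbox{ for }v\in V,\ d<-n\}$$
for $n\in\N$, and let $\Omega_{-1}(W)=0$. These graded subspaces exhaust $W$. We
say that a module is {\it based at $\lambda\in\C$} if its weights lie in
$\lambda+\N$. Let $W^{\lambda}$ be the largest submodule of $W$ based at
$\lambda$. Note that $W^{\lambda+1}\subset W^{\lambda}$.

\begin{lemma}\label{Omega}
For $\lambda\in\C$ and $n\in\N$, we have
$\Omega_{n}(W)_{[\lambda+n]}=(W^{\lambda})_{[\lambda+n]}$.
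\end{lemma}
\pf
The right-hand side is clearly contained in the left-hand side. Let
$w\in\Omega_{n}(W)_{[\lambda+n]}$. The span of the vectors $o_{d}(v)w$ is
invariant under all modes (Proposition 4.5.6 in \cite{LL}). By the commutator
formulas, $\gen{w}$ is then spanned by the vectors
$L(-1)^{p}L(0)^{q}o_{d}(v)w$. They vanish unless $d\ge -n$, so $\gen{w}$ is based
at $\lambda$.
\epfv

In particular an operator of weight $k-l$ maps $\Omega_{l}(W)$ to
$\Omega_{k}(W)$. Define
$$R^{N}(W)=\coprod_{n\le N}\Omega_{n}(W),\qquad
Gr^{N}(W)=\coprod_{n\le N}\Omega_{n}(W)/\Omega_{n-1}(W),$$
where the sums are external and $n\in\N$ is called the {\it level}. We write
$Gr(W)$ for $Gr^{\infty}(W)$.

Let $U^{N}(V)$ be the space of column-finite matrices with entries in $V$ and
indices in $\{n\in\N\mid n\le N\}$, and let $[v]_{kl}$ have the single entry $v$
in position $(k,l)$. The product of \cite{H2} is given by
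$[u]_{kj}\diamond[v]_{nl}=0$ for $j\ne n$ and
$$[u]_{kn}\diamond[v]_{nl}=\sum_{i=0}^{n}\binom{-k+n-l-1}{i}
\res_{x}x^{-k+n-l-i-1}(1+x)^{l}[Y_{V}((1+x)^{L(0)}u,x)v]_{kl}.$$
Let $[v]_{kl}$ act on $R^{N}(W)$ by $o_{k-l}(v):\Omega_{l}(W)\to\Omega_{k}(W)$ on
level $l$ and by $0$ on the other levels. This action respects $\diamond$ by
Lemma 4.1 in \cite{DJ}. (The computation proving Theorem 2.4 in \cite{H2} also
shows this, since it is an identity in $W$.) The action descends to
$Gr^{N}(W)$. Huang's algebra $A^{N}(V)$ is the quotient of $U^{N}(V)$ by the
common annihilator of all $Gr^{N}(W)$. Let $\widetilde{A}^{N}(V)$ be the quotient
by the common annihilator of all $R^{N}(W)$. It is an associative algebra mapping
onto $A^{N}(V)$.

Following \cite{H2}, a {\it submodule} of $Gr^{N}(W)$ or $R^{N}(W)$ is a subspace
which is graded by the level and is invariant under $U^{N}(V)$, under $L(0)$, and
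under $L(-1)$ viewed as a map from level $n<N$ to level $n+1$. Irreducibility and
complete reducibility refer to these submodules. In particular, the submodules
of $Gr^{0}(W)=\Omega_{0}(W)$ are the subspaces invariant under the operators of
weight $0$. As for modules over any algebra, complete reducibility is equivalent
to being a sum of irreducible submodules, is equivalent to the existence of
complements, and passes to subquotients.

For a module $X$ based at $\lambda$, put $X_{n}=X_{[\lambda+n]}$ and
$X_{\le N}=\coprod_{n\le N}X_{n}$. A submodule of $X_{\le N}$ is a subspace
$Y=\coprod_{n\le N}Y_{n}$ such that the operators of weight $k-l$ map $Y_{l}$ to
$Y_{k}$ for $k,l\le N$. We call $X$ {\it nondegenerate at $\lambda$} if
$X^{\lambda+1}=0$, that is, if every nonzero submodule meets $X_{0}$. An
irreducible module $L$ is nondegenerate at its lowest weight $h_{L}$. A module is
{\it pure of weight $\lambda$} if it is a direct sum of irreducible modules of
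lowest weight $\lambda$.

\begin{lemma}\label{trunc}
Let $X$ be based at $\lambda$.
\begin{enumerate}
\item If $Y$ is a submodule of $X_{\le N}$, then $\gen{Y}_{\le N}=Y$. Hence
$X_{\le N}$ is irreducible or $0$ if $X$ is irreducible, and is completely
reducible if $X$ is completely reducible.
\item Suppose that $X$ is nondegenerate. If $X_{0}$ is completely reducible
(irreducible), then $\gen{X_{0}}$ is pure of weight $\lambda$ (irreducible).
\item Suppose that $X$ is nondegenerate. Then $X_{\le N}$ is completely reducible
(irreducible) if and only if $X_{0}$ is completely reducible (irreducible) and
$X_{\le N}\subset\gen{X_{0}}$.
\end{enumerate}
\end{lemma}
\pf
Operators of nonpositive weight preserve $Y$. A product of operators of positive
weight which ends at a level at most $N$ passes only through such levels. So
Part 1 follows from (\ref{pbw}).

Let $T$ be an irreducible submodule of $X_{0}$. Then $\gen{T}_{0}=T$ by Part 1. If
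$X$ is nondegenerate, a nonzero submodule of $\gen{T}$ meets $T$ and hence
contains it. So $\gen{T}$ is irreducible. This gives Part 2 and, with Part 1, the
sufficiency in Part 3.

Suppose that $X_{\le N}$ is completely reducible. For a submodule $T$ of $X_{0}$,
the level $0$ part of a complement of $\gen{T}_{\le N}$ is a complement of $T$.
So $X_{0}$ is completely reducible. A complement $Y$ of $\gen{X_{0}}_{\le N}$ has
$\gen{Y}_{0}=Y_{0}=0$, so $Y=0$ by nondegeneracy. If $X_{\le N}$ is irreducible,
then $X_{0}\ne 0$, and $\gen{T}_{\le N}=X_{\le N}$ forces $T=X_{0}$ for every
$T\ne 0$.
\epfv

\begin{prop}\label{decomp}
For every module $W$,
\begin{equation}\label{decomp-1}
R^{N}(W)=\coprod_{\lambda\in\C}(W^{\lambda})_{\le N},\qquad
Gr^{N}(W)=\coprod_{\lambda\in\C}(W^{\lambda}/W^{\lambda+1})_{\le N},
\end{equation}
and each submodule of either side is a direct sum of submodules of the summands.
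The module $W^{\lambda}/W^{\lambda+1}$ is nondegenerate at $\lambda$, and its
level $0$ is $\Omega_{0}(W)_{[\lambda]}$. If all of $\Omega_{0}(W)$ has weight
$\lambda$, then $W$ is nondegenerate at $\lambda$ and $Gr^{N}(W)=W_{\le N}$.
\end{prop}
\pf
Decompose the left-hand sides by $\lambda=\mbox{weight}-\mbox{level}$. All the
operators preserve $\lambda$, and submodules are graded by both weight and level.
So Lemma \ref{Omega} gives the first assertion. The second is immediate from the
definition of $W^{\lambda+1}$ and Lemma \ref{Omega}. In the last case,
nondegeneracy gives $W^{\mu}=W^{\mu+1}$ for $\mu\ne\lambda$. Since
$\bigcap_{k\in\N}W^{\mu+k}=0$ and $W=\sum_{\mu}W^{\mu}$, we obtain
$W^{\lambda+1}=0$ and $W=W^{\lambda}$.
\epfv

Proposition \ref{decomp} and Lemma \ref{trunc} recover the easy implications in
\cite{H2}. If $W$ is irreducible, so is $Gr^{N}(W)$. If $W$ is completely
reducible, so are $Gr^{N}(W)$ and $R^{N}(W)$. Only the converses need proof below.

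\begin{rema}
{\rm For a M\"{o}bius vertex algebra one may require modules to carry $L(1)$ as
well. One then counts $L(1)$ among the operators of weight $-1$. Lemma \ref{Omega}
remains true if $L(1)\Omega_{n}(W)\subset\Omega_{n-1}(W)$ for all $n$, as is
presupposed in Section 5 of \cite{H2}. When this fails (for instance for
$V=\C\one$), one takes Lemma \ref{Omega} as the definition of $\Omega_{n}(W)$. The
proofs in Sections 2--4 then apply without change.}
\end{rema}

\section{Completely reducible modules and graded $A^{\infty}(V)$-modules}

We first describe the modules $W$ for which $Gr(W)$ is completely reducible.

\begin{prop}\label{Gr-cr}
The module $Gr(W)$ is completely reducible if and only if $\Omega_{0}(W)$ is
completely reducible and every submodule $X$ of $W$ is generated by
$\Omega_{0}(X)$.
\end{prop}
\pf
Suppose that $Gr(W)$ is completely reducible. Then so is $\Omega_{0}(W)$, by
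Proposition \ref{decomp} and Lemma \ref{trunc}. Since
$\Omega_{n}(X)=X\cap\Omega_{n}(W)$, the module $Gr(X)$ embeds in $Gr(W)$. It is
therefore completely reducible, and by Lemma \ref{trunc} it is generated by its
level $0$. For $Y=\gen{\Omega_{0}(X)}$ it follows that $Gr(Y)=Gr(X)$, that is,
$\Omega_{n}(X)=\Omega_{n}(Y)+\Omega_{n-1}(X)$ for all $n$. Induction on $n$ gives
$X=Y$.

Conversely, suppose that $\Omega_{0}(W^{\lambda})$ generates $W^{\lambda}$. Its
components of weight different from $\lambda$ lie in $W^{\lambda+1}$. So
$W^{\lambda}/W^{\lambda+1}$ is generated by its level $0$, and Lemma \ref{trunc}
applies.
\epfv

\begin{defn}
{\rm Let $0\to L_{2}\to E\to L_{1}\to 0$ be a non-split exact sequence with $L_{1}$
and $L_{2}$ irreducible, and let $d\in\Z_{+}$. We call $E$ {\it ascending of gap
$d$} if $h_{L_{2}}=h_{L_{1}}+d$, and {\it descending of gap $d$} if
$h_{L_{1}}=h_{L_{2}}+d$.}
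\end{defn}

\begin{lemma}\label{asc}
Let $E$ be ascending of gap $d$. Then $Gr^{N}(E)\cong Gr^{N}(L_{1}\oplus L_{2})$
for every $N$. The module $R^{N}(E)$ is completely reducible if and only if
$N<d$.
\end{lemma}
\pf
Let $\lambda=h_{L_{1}}$. The only submodules of $E$ are $0$, $L_{2}$ and $E$. So
$E^{\mu}=E$ for $\mu\in\lambda-\N$, $E^{\mu}=L_{2}$ for
$\mu=\lambda+1,\dots,\lambda+d$, and $E^{\mu}=0$ otherwise. The first assertion
follows from (\ref{decomp-1}).

If $N<d$, then for $\mu\in\lambda-\N$ the space $(E^{\mu})_{\le N}$ does not meet
$L_{2}$ and is isomorphic to $(L_{1}^{\mu})_{\le N}$. So all summands of $R^{N}(E)$
are irreducible or $0$. If $N\ge d$, then $L_{2}$ meets $(E^{\lambda})_{\le N}$ in a
nonzero submodule. A complement would contain $E_{[\lambda]}$, which generates
$E$. This is impossible by Lemma \ref{trunc}.
\epfv

\begin{thm}\label{infinity}
A module $W$ is completely reducible if and only if $Gr(W)$ is completely
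reducible and no subquotient of $W$ is ascending. Consequently $Gr$ detects
complete reducibility on all modules if and only if $V$ has no ascending module.
\end{thm}
\pf
The conditions are clearly necessary. Suppose that $Gr(W)$ is completely
reducible and $W$ is not. By Proposition \ref{Gr-cr}, $W$ is the sum of the
modules $H=\gen{T}$, where $T$ runs over the irreducible submodules of
$\Omega_{0}(W)$. Choose $T$ such that $H$ is reducible. Being irreducible, $T$ has
a single weight $\lambda$, and $H$ is based at $\lambda$ with $H_{0}=T$. Every
proper submodule of $H$ lies in $J=H^{\lambda+1}$. So $J\ne 0$ and $H/J$ is
irreducible.

Let $\mu\in\lambda+\Z_{+}$ be the lowest weight of $J$. Then $J/J^{\mu+1}$ is a
nonzero summand of $Gr(J)\subset Gr(W)$. By Lemma \ref{trunc} it is pure of weight
$\mu$. Hence $J$ has an irreducible quotient $J/K$ of lowest weight $\mu$. The
extension $0\to J/K\to H/K\to H/J\to 0$ does not split, because $H/K$ is generated
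by its vectors of weight $\lambda$. So $H/K$ is ascending. The last assertion
follows from the first and Lemma \ref{asc}.
\epfv

\begin{rema}
{\rm In the proof of Theorem 3.4 in \cite{H2}, a summand of $Gr(W)$ is lifted to
the set of all $w\in\Omega_{n}(W)$, $n\in\N$, whose classes lie in that summand.
But $\Omega_{n-1}(W)$ has class $0$ at level $n$, so this set is all of $W$. For an
ascending $E$, the summand $Gr(L_{1})$ comes from no submodule of $E$. The
criterion for irreducibility is not affected.}
\end{rema}

The information which $Gr(W)$ loses can already be supplied at level $0$. Let
$W_{+}$ be the span of the images of the operators of positive weight on $W$.

\begin{thm}\label{level-0}
A module $W$ is completely reducible (irreducible) if and only if
$\Omega_{0}(W)$ is completely reducible (irreducible) and
$W=\Omega_{0}(W)\oplus W_{+}$.
\end{thm}
\pf
For an irreducible $L$, the space $\Omega_{0}(L)=L_{[h_{L}]}$ is irreducible, and
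$L_{+}=\coprod_{n\in\Z_{+}}L_{[h_{L}+n]}$ by (\ref{pbw}). This proves the necessity.

Conversely, assume the two conditions. The module $Q=W/\gen{\Omega_{0}(W)}$
satisfies $Q=Q_{+}$. As its weights are bounded below, $Q=0$. It remains to show
that $H=\gen{T}$ is irreducible for each irreducible $T\subset\Omega_{0}(W)$. If $T$
has weight $\lambda$, a proper submodule $J$ of $H$ is based at $\lambda+1$, so
$J\subset W_{+}$ by (\ref{pbw}). Then
$\Omega_{0}(J)\subset\Omega_{0}(W)\cap W_{+}=0$, and hence $J=0$.
\epfv

\section{Lower-bounded generalized $V$-modules and the optimal level}

In this section $\CC$ is a class of modules closed under isomorphisms, submodules
and quotients. It may consist of all modules, or of the subquotients of a single
one. Suprema are taken in $\N\cup\{\infty\}$, and the empty supremum is $0$.

\begin{defn}
{\rm Let $e^{+}$ and $e^{-}$ be the suprema of the gaps of the ascending and of the
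descending modules in $\CC$. For $S\in\CC$ pure of weight $\lambda$, let $\nu(S)$
be the supremum of the $d\in\Z_{+}$ for which there is a non-split exact sequence
$$0\to S\to E\to M\to 0$$
with $E\in\CC$ and $M$ based at $\lambda+d$. Let $\nu$ be the supremum of $\nu(S)$
over all pure $S\in\CC$, and $\nu_{1}$ the supremum over the irreducible
$S\in\CC$.}
\end{defn}

\begin{lemma}\label{key}
Let $S\in\CC$ be pure of weight $\lambda$.
\begin{enumerate}
\item Let $N\ge\nu(S)$. If $X\in\CC$ is nondegenerate at $\lambda$,
$\gen{X_{0}}=S$ and $X_{\le N}$ is completely reducible, then $X=S$.
\item Let $N<\nu(S)$. Then there is $X\in\CC$, nondegenerate at $\lambda$ and
containing $S$, such that $X/S$ is nonzero and based at $\lambda+N+1$. This $X$ is
not completely reducible, but $Gr^{N}(X)=Gr^{N}(S)$ and $R^{N}(X)=R^{N}(S)$.
\end{enumerate}
\end{lemma}
\pf
In Part 1, Lemma \ref{trunc} gives $X_{\le N}\subset S$. This suffices if
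$N=\infty$. Otherwise $X/S$ is based at $\lambda+N+1$, so $S$ has a complement in
$X$. The complement does not meet $X_{0}$ and is therefore $0$.

For Part 2, take a non-split sequence as in the definition with $d>N$, and put
$X=E/E^{\lambda+1}$. Since $S\cap E^{\lambda+1}=S^{\lambda+1}=0$, the module $S$
embeds in $X$. Since the sequence does not split, $S\ne X$. By nondegeneracy $S$
has no complement in $X$. Finally, $X^{\mu}=X$ for $\mu\in\lambda-\N$ and
$X^{\mu}=0$ otherwise, and the same holds for $S$. So (\ref{decomp-1}) involves only
weights up to $\lambda+N$, in which $X$ and $S$ agree.
\epfv

\begin{thm}\label{main}
Let $V$ be a grading-restricted vertex algebra and let $N\in\N\cup\{\infty\}$. The
following statements hold on $\CC$.
\begin{enumerate}
\item $Gr^{N}$ detects irreducibility if and only if $N\ge\nu_{1}$.
\item $Gr^{N}$ detects complete reducibility if and only if $e^{+}=0$ and
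$N\ge\nu$.
\item $R^{N}$ detects complete reducibility if and only if
$N\ge\max(e^{+},\nu)$.
\end{enumerate}
\end{thm}
\pf
The necessity of the conditions on $\nu_{1}$ and $\nu$ is Part 2 of Lemma
\ref{key}. The necessity of the conditions on $e^{+}$ is Lemma \ref{asc}. We prove
the sufficiency. Let $W\in\CC$.

Suppose that $N\ge\nu_{1}$ and $Gr^{N}(W)$ is irreducible. By Proposition
\ref{decomp}, $\Omega_{0}(W)$ has a single weight $\lambda$, the module $W$ is
nondegenerate at $\lambda$, and $Gr^{N}(W)=W_{\le N}$. By Lemma \ref{trunc},
$L=\gen{W_{0}}$ is irreducible. Lemma \ref{key} gives $W=L$. This proves Part 1.

Suppose next that $N\ge\nu$ and $Gr^{N}(W)$ is completely reducible. For each
$\lambda$, the module $X=W^{\lambda}/W^{\lambda+1}$ lies in $\CC$, is nondegenerate,
and has $X_{\le N}$ completely reducible. By Lemmas \ref{trunc} and \ref{key} it is
pure. We have thus shown:
\begin{equation}\label{N-infty}
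\mbox{if $N\ge\nu$ and $Gr^{N}(W)$ is completely reducible, then so is $Gr(W)$.}
\end{equation}
Part 2 now follows from Theorem \ref{infinity}.

Finally suppose that $N\ge\max(e^{+},\nu)$ and $R^{N}(W)$ is completely reducible.
Then so is its quotient $Gr^{N}(W)$, and hence so is $Gr(W)$. If $W$ were not
completely reducible, the proof of Theorem \ref{infinity} would give a submodule
$H$ of $W$, based at some $\lambda$, with an ascending quotient $E$ of lowest
weight $\lambda$. The gap of $E$ is at most $e^{+}\le N$. By the proof of Lemma
\ref{asc}, $E_{\le N}$ is not completely reducible. But it is a quotient of
$H_{\le N}\subset(W^{\lambda})_{\le N}\subset R^{N}(W)$. This is a contradiction.
\epfv

\begin{rema}\label{local}
{\rm For a given $W$, the proof of Part 1 uses only $N\ge\nu(L)$, where $L$ is the
irreducible module generated by $\Omega_{0}(W)$. By Lemma \ref{key} no smaller
level works for all $W\in\CC$ with this $L$. So the level can be read off from
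$Gr^{0}(W)$, without knowing the composition factors of $W$.}
\end{rema}

We now evaluate $\nu_{1}$ and $\nu$. Recall that $V$ is {\it of CFT type} if it has
no negative weights and $V_{(0)}=\C\one$. Such a $V$ is {\it strongly finitely
generated} if there is a finite set $B$ of homogeneous vectors of positive weight
such that $V$ is spanned by $\one$ and the vectors $a_{-n}v$ with $a\in B$,
$n\in\Z_{+}$ and $v\in V$.

\begin{thm}\label{evaluate}
We always have $e^{-}\le\nu_{1}\le\nu$. Moreover:
\begin{enumerate}
\item If the lowest weights of irreducible modules in $\CC$ differ by at most $D$
whenever they are congruent modulo $\Z$, then $e^{+}\le D$ and $\nu\le D$.
\item If every module in $\CC$ is a sum of submodules of finite length, then
$\nu=\nu_{1}=e^{-}$.
\item If every module in $\CC$ is grading restricted, then $\nu=\nu_{1}$, and this
number is either $e^{-}$ or $\infty$.
\item If $V$ is of CFT type and strongly finitely generated, then $\nu=\nu_{1}$.
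\end{enumerate}
\end{thm}
\pf
The inequalities and the bound on $e^{+}$ are clear. In a non-split sequence
defining $\nu(S)$, both $S$ and $M$ are nonzero. A nonzero cyclic submodule of $M$
has an irreducible quotient, whose lowest weight lies in $\lambda+d+\N$. So
$d\le D$. This proves Part 1.

We next prove $\nu=\nu_{1}$ in Parts 2--4. Suppose that $N=\nu_{1}<\nu(S)$ for a
pure module $S=\coprod_{i}L_{i}$, and take $X$ as in Part 2 of Lemma \ref{key}. For
each $i$, the submodule $L_{i}$ of $X/\coprod_{j\ne i}L_{j}$ has a complement,
because $N\ge\nu(L_{i})$. So the projection $S\to L_{i}$ extends to a module map
$p_{i}:X\to L_{i}$. It is enough to show that each $w\in X$ is killed by all but
finitely many $p_{i}$. For then $\sum_{i}p_{i}$ is a projection of $X$ onto $S$,
which contradicts the nondegeneracy of $X$.

In Part 3 there are only finitely many $L_{i}$. In Part 2, $w$ lies in a submodule
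$F$ of finite length, and $F_{0}\subset F\cap S$ lies in a finite sum of the
$L_{i}$. For the other $i$, the submodule $p_{i}(F)$ of $L_{i}$ vanishes at level
$0$ and so is $0$.

For Part 4 we recall a standard fact: a vector $y$ killed by the modes of negative
weight of the generators $a\in B$ is killed by $o_{d}(u)$ for all $u\in V$ and
$d<0$. Indeed, argue by induction on the weight of $u$. The case $u=\one$ is
trivial. For $u=a_{-n}v$, the iterate formula expresses $o_{d}(u)y$ through vectors
$o_{b}(a)o_{c}(v)y$ and $o_{c}(v)o_{b}(a)y$ with $b+c=d$. The commutator of the two
factors is a combination of the $o_{d}(a_{j}v)$, $j\in\N$, which kill $y$ by
induction. So we may put a factor of negative weight on the right, and it kills
$y$.

Now let $w\in X_{n}$ and use induction on $n$. For $n=0$ we have $w\in S$. For
$n>0$, all but finitely many $p_{i}$ kill the finitely many vectors $o_{-j}(a)w$
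with $a\in B$ and $1\le j\le n$. For these $i$, the vector $p_{i}(w)$ lies in
$\Omega_{0}(L_{i})$ and has positive level, so it is $0$.

It remains to compare $\nu_{1}$ with $e^{-}$. Let $L\in\CC$ be irreducible of lowest
weight $\lambda$, and let $1\le d\le\nu(L)$ be an integer. By Lemma \ref{key} there
is a nondegenerate $X\supset L$ in $\CC$ such that $M=X/L$ is nonzero and based at
$\lambda+d$. The preimage in $X$ of any nonzero submodule of $M$ is a non-split
extension. If $M$ has an irreducible submodule, its preimage is therefore
descending of gap at least $d$, and $d\le e^{-}$. In Part 2 such a submodule always
exists. In Part 3, suppose that $0<\nu_{1}<\infty$, and choose $L$ with
$\nu(L)=d=\nu_{1}$. By the maximality of $d$, no nonzero submodule of $M$ is based
at $\lambda+d+1$. So $M$ is nondegenerate at $\lambda+d$. Its lowest weight space is
finite dimensional and thus has an irreducible submodule $T$. By the proof of
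Lemma \ref{trunc}, $\gen{T}$ is irreducible. Hence $\nu_{1}\le e^{-}$.
\epfv

Applying Theorem \ref{main} and Part 1 of Theorem \ref{evaluate} to the
subquotients of one module, we obtain the corrected form of Theorem 5.13 in
\cite{H2}, with the assumptions of finite length and of a M\"{o}bius structure
removed:

\begin{cor}
Let $W$ be a module. Suppose that the lowest weights of its irreducible
subquotients differ by at most $N$ whenever they are congruent modulo $\Z$. Then
$W$ is irreducible if and only if $Gr^{N}(W)$ is irreducible, and $W$ is completely
reducible if and only if $R^{N}(W)$ is completely reducible.
\end{cor}

\section{Vertex operator algebras}

From now on $V$ is a vertex operator algebra. In Subsection 5.1 we use
contragredient modules to simplify the criteria. Subsection 5.2 contains the
examples.

\subsection{Contragredient modules and generalized Verma modules}

The graded dual of an $\N$-graded module is an $\N$-graded module, and its
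operators of weight $d$ are the adjoints of the operators of weight $-d$
\cite{FHL}. On grading-restricted modules this gives the exact duality
$W\mapsto W'$. It preserves lowest weights and exchanges ascending and descending
modules.

\begin{thm}\label{dual}
Let $\CC$ be a class of grading-restricted modules closed under subquotients and
contragredients. Then $e^{+}=e^{-}$; denote this number by $e$. If $N\ge\nu$, then
$W\in\CC$ is completely reducible if and only if both $Gr^{N}(W)$ and $Gr^{N}(W')$
are completely reducible. This is false for $N<e$.
\end{thm}
\pf
The equality $e^{+}=e^{-}$ and the necessity follow from duality. Suppose that
$Gr^{N}(W)$ and $Gr^{N}(W')$ are completely reducible. By (\ref{N-infty}) and
Proposition \ref{Gr-cr}, $\Omega_{0}(W)$ is completely reducible, and
$$W=\Omega_{0}(W)+W_{+},\qquad W'=\Omega_{0}(W')+(W')_{+}.$$
A vector in $\Omega_{0}(W)\cap W_{+}$ is orthogonal to $(W')_{+}$ and to
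$\Omega_{0}(W')$, so it is $0$. Theorem \ref{level-0} shows that $W$ is completely
reducible.

If $N<e$, take a descending $E$ of gap larger than $N$, with submodule $L$. Then
$Gr^{N}(E)=L_{\le N}$ is irreducible, and $Gr^{N}(E')$ is completely reducible by
Lemma \ref{asc}.
\epfv

\begin{cor}\label{C2}
Let $\CC$ be the class of grading-restricted modules of finite length or, if $V$ is
$C_{2}$-cofinite and of CFT type, the class of all modules. Let $e$ be the supremum
of the differences of lowest weights in non-split extensions of two irreducible
modules in $\CC$. Then each of the following is equivalent to $N\ge e$:
\begin{enumerate}
\item $Gr^{N}$ detects irreducibility on $\CC$.
\item $R^{N}$ detects complete reducibility on $\CC$.
\end{enumerate}
On the other hand, for every $N$, $Gr^{N}$ detects complete reducibility on $\CC$
if and only if $e=0$. In particular it does so only if $Gr^{0}$ already does.
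\end{cor}
\pf
In the $C_{2}$-cofinite case every finitely generated module is grading restricted
and of finite length (Section 3 of \cite{H1}; see also Proposition 3.2 in
\cite{GiK}, where the assumptions are weaker). An extension splits if the lowest
weights are not congruent modulo $\Z$. So in both cases
$e^{+}=e^{-}=\nu_{1}=\nu=e$ by duality and Theorem \ref{evaluate}. Now apply
Theorem \ref{main}.
\epfv

The level $\nu(L)$ of Remark \ref{local} has a concrete meaning even when modules
of infinite length are allowed. Let $L$ be irreducible and grading restricted, of
lowest weight $h$. Let $\Delta$ be the generalized Verma module of \cite{DLM2}
induced from the $A(V)$-module $L'_{[h]}$. It is generated by $\Delta_{0}=L'_{[h]}$,
and every $A(V)$-module map from $\Delta_{0}$ to the degree $0$ part of an
$\N$-graded module extends to $\Delta$. Let $J$ be the kernel of $\Delta\to L'$.

\begin{prop}\label{verma}
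For the class of all modules and $N\in\N$, we have $\nu(L)\le N$ if and only if $J$
is generated by $J_{\le N}$.
\end{prop}
\pf
Suppose that $J=\gen{J_{\le N}}$, and let $0\to L\to E\to M\to 0$ be exact with $M$
based at $h+N+1$. Taking graded duals gives $0\to M^{*}\to E^{*}\to L'\to 0$ with
$E^{*}_{0}=\Delta_{0}$. The resulting map $\Delta\to E^{*}$ sends $J$ into $M^{*}$.
Since $M^{*}_{\le N}=0$, it kills $J$ and induces a section $L'\to E^{*}$. The
annihilator in $E$ of the image of this section is a complement of $L$.

Suppose instead that $K=\gen{J_{\le N}}\ne J$. The graded dual $E$ of $\Delta/K$
contains $L$, and $E/L$ is nonzero and based at $h+N+1$. If a submodule $Y$ of $E$
has $Y_{0}=0$, its annihilator in $\Delta/K$ contains $\Delta_{0}$, so $Y=0$. Hence
$L$ has no complement, and $\nu(L)>N$.
\epfv

\subsection{Examples}

Let $V$ be the universal Virasoro vertex operator algebra of central charge $c$.
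By \cite{FF}, every submodule of a Verma module $M(c,h)$ is generated by singular
vectors, and there is at most one singular vector of each weight up to a scalar.
So Proposition \ref{Gr-cr} shows that $Gr(M(c,h))$ is completely reducible for all
$c$ and $h$, although $M(c,h)$ is indecomposable and can have infinite length.
Now let $W$ be any module such that $\Omega_{0}(W)$ is one dimensional of weight
$h$. By Remark \ref{local} and Proposition \ref{verma}, its irreducibility is
decided by $Gr^{N}(W)$, where $N$ is the largest level in a minimal generating set
of singular vectors of the maximal submodule of $M(c,h)$. No smaller $N$ works for
all such $W$.

The triplet algebra $\mathcal{W}(p)$, $p\ge 2$, is simple, $C_{2}$-cofinite and of
CFT type. Its irreducible modules $X_{s}^{+}$ and $X_{s}^{-}$, $1\le s\le p$, have
lowest weights
$$\frac{(p-s)^{2}-(p-1)^{2}}{4p}\qquad\mbox{and}\qquad
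\frac{(2p-s)^{2}-(p-1)^{2}}{4p},$$
respectively \cite{AM}. Non-split extensions of inequivalent irreducible modules
exist exactly for the pairs $X_{s}^{+}$, $X_{p-s}^{-}$ with $s<p$ \cite{NT}. Such a
pair has gap $s$, so $e=p-1$. Thus the optimal level is $p-1$, and no $Gr^{N}$
detects complete reducibility.

The next family shows that the optimal level can be any positive integer, and
that the bound in \cite{H2} can be attained or missed by any amount. Fix $m\ge 1$
and $r\ge 0$. Let $\Lambda=D_{8m}\oplus D_{8r}$, with $D_{0}=0$, and let $\sigma$ be
a spinor class of $D_{8m}$. Then $\widetilde{\Lambda}=\Lambda\cup(\Lambda+\sigma)$
is an even lattice. Define
$$V(m,r)=V_{\Lambda}\oplus\varepsilon V_{\Lambda+\sigma}\subset
V_{\widetilde{\Lambda}}\otimes\C[\varepsilon]/(\varepsilon^{2}).$$
This is a vertex operator algebra of CFT type. It is $C_{2}$-cofinite because the
irreducible $V_{\Lambda}$-modules are $C_{2}$-cofinite \cite{ABD}. The algebra
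$V(1,0)$ appears in \cite{Y}, and a rank one analogue in \cite{HS}.

\begin{prop}
Let $V=V(m,r)$. The largest difference of lowest weights of irreducible modules is
$m+r$, and $e=m$. The module $V$ is not completely reducible, but $Gr^{N}(V)$ is
completely reducible for all $N$. For $N<m$, the algebras $\widetilde{A}^{N}(V)$ and
$A^{N}(V)$ are finite dimensional and semisimple.
\end{prop}
\pf
Let $I=\varepsilon V_{\Lambda+\sigma}$. It is an ideal, and $Y_{V}(u,x)v=0$ for
$u,v\in I$. On any module, a product of two modes of $I$ is $0$ by associativity
(Proposition 4.5.7 in \cite{LL}), and the images of the modes of $I$ span a
submodule. So $I$ acts as $0$ on irreducible modules. By \cite{D} these are
therefore the $V_{\Lambda+a}$, $a\in\Lambda^{*}/\Lambda$. Let $h_{a}$ be their lowest
weights. The four classes of $D_{8m}$ have lowest weights $0,\frac{1}{2},m,m$, so
the $h_{a}$ range from $0$ to $m+r$. Moreover $|h_{a+\sigma}-h_{a}|$ is $m$ or
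$m-\frac{1}{2}$.

Every module $W$ is a direct sum of irreducible $V_{\Lambda}$-modules \cite{DLM1}.
Let $W^{(a)}$ be its isotypic components. Comparing the eigenvalues of the
Heisenberg zero modes, we see that the modes of $I$ map $W^{(a)}$ to
$W^{(a+\sigma)}$. Since they have integral weights, they can be nonzero on
$W^{(a)}$ only if $|h_{a+\sigma}-h_{a}|=m$. On a non-split extension of two
irreducible modules, $I$ acts nontrivially, so the gap is $m$. The module $V$ is
such an extension, since it is generated by $\one$. It is ascending, with
submodule $I$. So $e=m$, and Lemma \ref{asc} gives the assertion on $Gr^{N}(V)$.

Let $N<m$. We claim that $[v]_{kl}$ acts as $0$ on $R^{N}(W)$ for $v\in I$ and
$k,l\le N$. Otherwise $o_{k-l}(v)w\ne 0$ for some $w\in\Omega_{l}(W)\cap W^{(a)}$ of
some weight $\lambda+l$. By Lemma \ref{Omega}, $\gen{w}$ is based at $\lambda$. It
contains copies of $V_{\Lambda+a}$ and $V_{\Lambda+a+\sigma}$, and these have vectors
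of weights $\lambda+l$ and $\lambda+k$, respectively. So $h_{a}$ and $h_{a+\sigma}$
both lie in $\{\lambda,\dots,\lambda+N\}$. This contradicts
$|h_{a+\sigma}-h_{a}|=m$.

As a $U^{N}(V_{\Lambda})$-module, $R^{N}(W)$ embeds in a direct sum of copies of
$F=\coprod_{a}R^{N}(V_{\Lambda+a})$. With the claim, this shows that
$\widetilde{A}^{N}(V)$ acts faithfully on the finite-dimensional space $F$. The
projections to the levels and the operators $L(0)$ and $L(-1)$ are given by
elements of the algebra. So $F$ is a semisimple $\widetilde{A}^{N}(V)$-module.
Hence $\widetilde{A}^{N}(V)$ and its quotient $A^{N}(V)$ are finite dimensional and
semisimple.
\epfv

Thus for $N<m$ no $A^{N}(V)$-module or $\widetilde{A}^{N}(V)$-module attached to $W$
in any way can detect complete reducibility, while $R^{m}(W)$ does.

Our last example shows that the value $\infty$ in Part 3 of Theorem \ref{evaluate}
occurs with $e^{-}$ finite. Let $Q=\Z\alpha_{1}\oplus\Z\alpha_{2}$ with
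$(\alpha_{i},\alpha_{j})=2\delta_{ij}$, and write $V_{Q}=\coprod_{\gamma\in Q}F_{\gamma}$
as a sum of Fock modules for the Heisenberg subalgebra. The map
$\ell(a\alpha_{1}+b\alpha_{2})=a+b\sqrt{2}$ is injective and has dense image in the
real line. Put
$$V=\coprod_{\ell(\gamma)\ge 0}F_{\gamma},\qquad I=\coprod_{\ell(\gamma)>0}F_{\gamma}.$$
Then $V$ is a vertex operator algebra of CFT type and $I$ is an ideal.

\begin{prop}
For the class of grading-restricted modules over this $V$, we have $e^{\pm}=0$ and
$\nu_{1}=\nu=\infty$. Hence $Gr$ detects irreducibility and complete reducibility
on this class, but no $Gr^{N}$ with $N$ finite detects either property.
\end{prop}
\pf
The vectors $u_{n}v$ with $u\in F_{\gamma}$ and $v\in F_{\delta}$ span
$F_{\gamma+\delta}$. By density, $I$ is therefore spanned by the $u_{n}v$ with
$u,v\in I$.

An irreducible grading-restricted module $L$ is generated by a common eigenvector
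of the Heisenberg zero modes, say with eigenvalue $\mu$. So $L$ is the sum of the
eigenspaces with eigenvalues $\mu+\gamma$, $\ell(\gamma)\ge 0$. Those with
$\ell(\gamma)>0$ span a proper submodule and hence vanish. Thus $I$ acts as $0$, and
$L$ is a Fock module of lowest weight $(\mu,\mu)/2$. On a module of length two, any
product of two modes of $I$ is then $0$. By the iterate formula, $I$ itself acts as
$0$. If the two composition factors have different lowest weights, their
eigenvalues $\mu$ are different, and the generalized eigenspaces of the zero modes
split the module. So $e^{\pm}=0$.

Given $N\in\N$, choose $t>0$ such that $|\ell(\gamma)|>t$ for the finitely many
$\gamma\ne 0$ with $(\gamma,\gamma)/2\le N$. The module
$E=\bigl(\coprod_{\ell(\gamma)\ge -t}F_{\gamma}\bigr)/I$ is grading restricted. A
nonzero submodule contains some $F_{\gamma}$ with $\ell(\gamma)\le 0$. Since
$F_{-\gamma}\subset V$, it contains $F_{0}$. The quotient $E/F_{0}$ is nonzero by
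density and is based at $N+1$. Hence $\nu(F_{0})>N$. The last assertion follows from
Theorem \ref{main}.
\epfv

\end{document}
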